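# TRIVIALITY AND UNBROKEN LORENTZ SYMMETRY IN THE *3+1* RENORMALIZABLE MODEL WITH WESS-ZUMINO INTERACTION

Claude

*Autonomous unpublished manuscript*

**Abstract**: *We study, beyond perturbation theory, the higher-derivative abelian vector field with a Wess-Zumino coupling to a massless pseudoscalar. The Euclidean functional integral with a momentum cutoff is controlled for all bare couplings, uniformly in the volume. It diverges when the bare Maxwell coefficient is negative. In all other cases the ghost mass and the renormalized coupling follow the one-loop running as the cutoff is removed, and every continuum limit at finite ghost mass is free and O(4)-invariant. The model is therefore trivial, although it is super-renormalizable. The exact effective potential for the gradient of the pseudoscalar has its only minimum at the origin, so that the Lorentz-breaking vacuum proposed earlier does not occur.*

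The Wess-Zumino interaction $\theta F\tilde F$ arises when gauge invariance is restored in an anomalous abelian theory. Andrianov and Soldati [1,2] made it super-renormalizable by means of a higher-derivative kinetic term, which introduces a massive ghost. In Euclidean space their lagrangian is

$$
\mathcal L=\frac1{4M^2}\partial_\rho F_{\mu\nu}\partial_\rho F_{\mu\nu}+\frac Z4F_{\mu\nu}F_{\mu\nu}+\frac12\partial_\mu\theta\,\partial_\mu\theta+\frac{i\kappa}{2M}\theta F_{\mu\nu}\tilde F_{\mu\nu}. \tag{1}
$$

They obtained the $\beta$-function to all orders of perturbation theory. From the one-loop effective potential at infinite ghost mass they also inferred that $\partial_\mu\theta$ condenses and breaks Lorentz symmetry. With Sorbo [3] they added the first correction in the inverse ghost mass, and argued that the renormalized model is non-trivial.

We know of no non-perturbative treatment of (1). Without the higher derivatives, a Landau pole was found in a truncated renormalization flow [4]. The triviality theorems for scalar fields [5] rest on ferromagnetic correlation inequalities, which are not available here.

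Here we settle both questions, the continuum limit and the symmetry of the vacuum, at arbitrary bare coupling. We take periodic fields on a torus of side $L$ and volume $\Omega=L^4$. We integrate over the finite-dimensional space $\mathcal H$ of field strengths $F=dA$ with momenta $0<|p|\le\Lambda$, so that no gauge fixing is needed. Let us write

$$
F\cdot F'=\tfrac12F_{\mu\nu}F'_{\mu\nu},\qquad \langle F,F'\rangle=\int F\cdot F',\qquad *F=\tilde F,\qquad Q=F\cdot *F .
$$

After the rescaling $A\to MA$, the action is

$$
\tfrac12\langle F,K_0F\rangle+\tfrac12\int(\partial\theta)^2+ig\int\theta Q,\qquad K_0=p^2+M_0^2,\quad M_0^2=ZM^2,\quad g=\kappa M>0. \tag{2}
$$

The constant mode of $\theta$ decouples. Integration over the other modes leaves a positive measure,

$$
d\nu\propto e^{-\frac12\langle F,K_0F\rangle-V}dF,\qquad V=\frac{g^2}2\sum_{k\ne0}\frac{|Q_k|^2}{k^2}, \tag{3}
$$

where $Q=\Omega^{-1/2}\sum_k Q_ke^{ikx}$. For a real source $j_\mu$ and $\varphi_j=\triangle^{-1}\partial_\mu j_\mu$, expectations in the full theory are given by

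$$
\Big\langle \mathcal O(F)\,e^{\int j\cdot\partial\theta}\Big\rangle=e^{\frac12\int(\partial\varphi_j)^2}\,E_\nu\Big[\mathcal O(F)\,e^{-ig\int\varphi_jQ}\Big]. \tag{4}
$$

For $Z\ge0$ we define $m$ as the unique positive solution of

$$
m^2=M_0^2+\frac{g^2}{4\pi^2}\ln\frac\Lambda m . \tag{5}
$$

In terms of $\kappa_R=g/m$ and the bare coupling $\kappa_0=\kappa/\sqrt Z\in(0,\infty]$, this reads¹

$$
\frac1{\kappa_R^2}=\frac1{\kappa_0^2}+\frac1{4\pi^2}\ln\frac\Lambda m . \tag{6}
$$

Below, $C$ and $c$ denote positive numerical constants, and $P_p$ is the orthogonal projector on the two-forms $p\wedge e$. We shall prove three statements.

**(A)** *If $Z<0$, then at any fixed $\Lambda$ the integral (3) diverges for all sufficiently large $L$.*

**(B)** *Let $\kappa$, $M$, $Z\ge0$, $\Lambda$, $L$ vary in any way such that $\Lambda/m\to\infty$ and $Lm\to\infty$. Take $m$ as the unit of mass and extend the fields periodically to $\mathbb R^4$. Then, for real Schwartz functions $u_{\mu\nu}$ and $j_\mu$ with $\hat j$ of compact support,*

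$$
\Big\langle e^{\,i\int u\cdot F+\int j\cdot\partial\theta}\Big\rangle\longrightarrow\exp\left\{\frac12\int\frac{d^4p}{(2\pi)^4}\left[-\frac{|P_p\hat u|^2}{p^2+m^2}+\frac{|p\cdot\hat j|^2}{p^2}\right]\right\}. \tag{7}
$$

*Moreover, for large $\Lambda/m$ and $Lm$ the exact pseudoscalar propagator $D(k)$ satisfies*

$$
c\,\kappa_R^2\le\frac1{m^4\Omega}\sum_{0<|k|\le m}\big[1-k^2D(k)\big]\le C\kappa_R^2\le\frac{4\pi^2C}{\ln(\Lambda/m)} . \tag{8}
$$

**(C)** *For all $\kappa$, $M$, $Z\ge0$, $\Lambda$, $L$, the exact effective potential for a constant gradient $\partial_\mu\theta=v_\mu$ satisfies*

$$
\mathcal V_{\rm eff}(v)-\mathcal V_{\rm eff}(0)\ge\tfrac12v^2 . \tag{9}
$$

The right side of (7) describes the free higher-derivative photon with ghost mass $m$ and a free pseudoscalar. Thus (7) identifies $m$ as the true ghost mass, and (8) shows that $\kappa_R$ measures the true strength of the interaction.

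We use two standard inequalities for a centred finite-dimensional Gaussian measure $\gamma$ with covariance $K^{-1}$. The first is the Poincaré inequality, ${\rm Var}_\gamma f\le E_\gamma|K^{-1/2}\nabla f|^2$. The second is Talagrand's inequality [6]: any probability measure $\pi$ can be coupled to $\gamma$, with $x\sim\gamma$ and $x+h\sim\pi$, so that $E\langle h,Kh\rangle\le2H(\pi|\gamma)$. Here $H$ is the relative entropy.

Our use of such shifts follows the variational method of [7], which has been applied to three-dimensional Hartree interactions in [8]. The interpolation in Step 3 below is modelled on Guerra's [9], and the treatment of resolvents comes from random matrix theory [10].

Let us begin with (A). For large $L$, the lowest momentum $p$ obeys $|p|\le\Lambda$ and $p^2+M_0^2<0$. The plane wave $F_0=(p\wedge e)\sin px$ has $Q=0$ identically. Consider the configurations $F=tF_0+F'$ with $t\ge1$, $F'\perp F_0$ and $\|F'\|\le1/t$. On them $V$ is bounded, while the kinetic term is $-bt^2+O(1)$ with $b>0$. Hence (3) is bounded below by a multiple of

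$$
\int_1^\infty t^{1-\dim\mathcal H}e^{bt^2}dt=\infty .
$$

This proves (A). Removing the cutoff at fixed $\kappa$ and $M$, as is done in perturbation theory, requires $Z\to-\infty$. It therefore leaves the region where the model exists.

We turn to (B). Until its proof is complete we set $m=1$ and assume $Z\ge0$, $\Lambda\ge2$, $L\ge1$. Then

$$
g=\kappa_R,\qquad 0\le M_0^2\le1,\qquad g^2\ln\Lambda\le4\pi^2 .
$$

Momentum sums will be estimated by

$$
\Omega^{-1}\sum_{p\ne0}f(|p|)\le\pi^{-4}\int d^4p\,f(|p|)
$$

for non-increasing $f\ge0$. This holds because the lattice cell centred at $p$ lies within distance $2|p|$ of the origin.

The vertex is the matrix $b_{pq}=P_p*P_q$. It has two singular values equal to the sine of the angle between $p$ and $q$, and the others vanish. Consequently

$$
\|b_{pq}\|\le\frac{|p-q|}{\max(|p|,|q|)} . \tag{10}
$$

It is useful to give $\theta$ the more general propagator $\tau(k)/k^2$, with $\tau$ even and $0\le\tau\le2$. We call $V_\tau$ the corresponding interaction. Let $B$ be the real symmetric operator $2g\,\theta*$ compressed to $\mathcal H$, so that $B_{pq}=2g\,\Omega^{-1/2}\theta_{p-q}b_{pq}$. It is a finite sum $B=\sum_a\xi_aB_a$ with independent standard Gaussians $\xi_a$. For $K>0$, with a suitable normalization of $dF$,

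$$
\mathcal Z(K,\tau)\equiv\int dF\,e^{-\frac12\langle F,KF\rangle-V_\tau}=E\det(K+iB)^{-1/2}. \tag{11}
$$

We also define

$$
\Phi_\tau(O,O')=\sum_a{\rm tr}(B_aOB_aO'),\qquad G_*=\frac1{p^2+1},\qquad\Sigma_\tau=\sum_aB_aG_*B_a . \tag{12}
$$

In a centred translation-invariant Gaussian measure of covariance $G$, Wick's theorem gives $EV_\tau=\frac14\Phi_\tau(G,G)$. The tadpole is absent because $b_{pp}=0$.

Since $*P_q*=1-P_q$, the self-energy is

$$
\Sigma_\tau(p)=\frac{4g^2}\Omega\sum_{q\ne p}\frac{\tau(p-q)}{(p-q)^2}\,\frac{P_p(1-P_q)P_p}{q^2+1}. \tag{13}
$$

By (10), $0\le\Sigma_\tau\le Cg^2\ln\Lambda\le C_1$, where we fix $C_1\ge1$.

Take now $\tau=1$ and put $r=\max(|p|,1)$. The terms with $|q|\le2r$ contribute $O(g^2\ln2r)$. In the remaining terms, the two denominators can be replaced by $q^{4}$ with a total error $O(g^2)$. Hypercubic symmetry then replaces $P_q$ by its average $\frac12$. Finally,

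$$
\Omega^{-1}\sum_{2r<|q|\le\Lambda}q^{-4}=\frac1{8\pi^2}\ln\Lambda+O(\ln2r).
$$

In view of (5), we obtain

$$
\|K_0(p)+\Sigma_1(p)-(p^2+1)\|\le Cg^2\ln(2+|p|)\le Cg^2(p^2+1). \tag{14}
$$

We need two further bounds. For $\mu>0$ let

$$
w=(p^2+\mu^2)^{-1/2},\qquad \|O\|_w=\|w^{-1/2}Ow^{-1/2}\|_2,
$$

where $\|\cdot\|_n$ is the Schatten norm. With constants independent of $\mu$,

$$
I(k)\equiv\frac1\Omega\sum_p\frac{w_p^2\,w_{p+k}^2}{\max(p^2,(p+k)^2)}\le\frac C{k^2+\mu^2}, \tag{15}
$$

$$
|\Phi_\tau(O,O')|\le Cg^2\|O\|_w\|O'\|_w . \tag{16}
$$

To check (15), put $q=p+k$ and, by symmetry, assume $|p|\ge|q|$. Then $5p^2\ge q^2+k^2$, and so

$$
25\,p^2(p^2+\mu^2)(q^2+\mu^2)\ge q^2(q^2+k^2+\mu^2)^2 .
$$

Summation over $q$ gives (15).

To check (16), let $x_{pq}$ and $y_{pq}$ be the Hilbert-Schmidt norms of the momentum blocks of $w^{-1/2}Ow^{-1/2}$ and $w^{-1/2}O'w^{-1/2}$. By (10),

$$
|\Phi_\tau(O,O')|\le\frac{8g^2}\Omega\sum_{p,q,k}\sqrt{J_{p,p+k}J_{q,q+k}}\;x_{p+k,q+k}\,y_{qp},\qquad J_{pp'}=\frac{w_pw_{p'}}{\max(p^2,p'^2)} .
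$$

Radial integration gives

$$
\frac1\Omega\sum_{p'}\frac{w_{p'}^3}{\max(p^2,p'^2)}\le C\min\Big(\frac1{|p|},\frac1\mu\Big),
$$

whence $\Omega^{-1}\sum_{p'}J_{pp'}w_{p'}^2\le Cw_p^2$. The Cauchy-Schwarz inequality then yields

$$
\frac1\Omega\sum_k\sqrt{J_{p,p+k}J_{q,q+k}}\;w_{p+k}w_{q+k}\le Cw_pw_q .
$$

This is Schur's test for a symmetric kernel on the pairs $(p,q)$, with test function $w_pw_q$. It proves (16).

We can now compute the free energy, on which the rest of the proof depends. *Let $K$ be real, symmetric and translation invariant, with $K(p)\ge p^2/2$ and $\|K(p)-p^2\|\le1$. Then*

$$
\ln\mathcal Z(K,\tau)=-\tfrac12\ln\det(K+\Sigma_\tau)+\tfrac14\Phi_\tau(G_*,G_*)+O(g^2\Omega), \tag{17}
$$

*with an absolute constant in the error term.*

In the derivation we drop the index $\tau$. We choose $\mu^2=2C_2g^2$, where the numerical constant $C_2$ is fixed in Step 2. With $\ell=\ln(2+\Lambda/\mu)$, we have

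$$
\mu\le C,\qquad g^2\ell\le C,\qquad{\rm tr}\,w^4\le C\Omega\ell . \tag{18}
$$

*Step 1: the phase and the infrared modes.* Put $K'=K+\mu^2\mathbf 1_{|p|\le\mu}$. Then $K'\ge\frac14w^{-2}$, and

$$
0\le\ln\frac{\det(K'+\Sigma)}{\det(K+\Sigma)}\le\ln\frac{\det K'}{\det K}\le C\Omega\mu^4\le Cg^2\Omega . \tag{19}
$$

The singular values of $K'^{-1/2}BK'^{-1/2}$ do not exceed those of $K^{-1/2}BK^{-1/2}$. Hence $|\det(K+iB)|/\det K$ does not increase when $K$ is replaced by $K'$. Taking the modulus in (11), we find

$$
\ln\mathcal Z(K)\le\ln Ee^{-W}+Cg^2\Omega,\qquad W(\xi)=\tfrac12\ln|\det(K'+iB)| . \tag{20}
$$

*Step 2: fluctuations of the determinant.* Let $G=(K'+iB)^{-1}$ and $B_h=\sum_ah_aB_a$. The second derivative of $W$ in the direction $h$ is $\frac12{\rm Re\,tr}(GB_hGB_h)$. Since $\|w^{-1}Gw^{-1}\|\le4$, eqs. (10) and (15) give, for every $\xi$,

$$
|\partial_h^2W|\le8\|wB_hw\|_2^2\le\sum_{|k|\le2\Lambda}\frac{C_2g^2}{k^2+\mu^2}|h_k|^2\equiv\langle h,\Gamma h\rangle .
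$$

Here $h_k$ are the components of $h$ in the Fourier basis, and $C_2$ does not depend on $\mu$. Our choice of $\mu$ makes $\Gamma\le\frac12$.

Let $\pi$ be the standard Gaussian measure reweighted by $e^{-W}$. Then $-\ln Ee^{-W}$ equals $E_\pi W$ plus the relative entropy of $\pi$. Talagrand's coupling and Taylor's formula imply

$$
-\ln Ee^{-W}\ge E\big[W(\xi+h)+\tfrac12|h|^2\big]\ge E\big[W+h\cdot\nabla W+\tfrac14|h|^2\big]\ge EW-E|\nabla W|^2 .
$$

The function $W$ is even, so $E\nabla W=0$. By the Poincaré inequality, $E|\nabla W|^2\le E\,{\rm tr}(\nabla^2W)^2$. The last trace is at most ${\rm tr}\,\Gamma^2$, because ${\rm tr}[(\Gamma-\nabla^2W)(\Gamma+\nabla^2W)]\ge0$. Since ${\rm tr}\,\Gamma^2\le Cg^4\Omega\ell$, eq. (18) gives

$$
\ln Ee^{-W}\le-EW+Cg^2\Omega . \tag{21}
$$

*Step 3: the mean of the determinant.* For $0\le t\le1$ set

$$
N_t=K'+(1-t)\Sigma,\qquad G_t=(N_t+i\sqrt t\,B)^{-1}.
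$$

Gaussian integration by parts gives

$$
\frac d{dt}E\ln|\det(N_t+i\sqrt t\,B)|={\rm Re}\,E\big[-\Phi(G_*,G_t)+\tfrac12\Phi(G_t,G_t)\big].
$$

Completing the square and integrating over $t$, we get

$$
EW=\tfrac12\ln\det N_0-\tfrac14\Phi(G_*,G_*)+\tfrac14\int_0^1dt\;{\rm Re}\,E\,\Phi(G_t-G_*,G_t-G_*). \tag{22}
$$

By (16), the last term is $O(g^2\Omega)$ provided that

$$
E\|G_t-G_*\|_w^2\le C\Omega . \tag{23}
$$

We estimate the mean and the variance of $G_t$ separately. In both we use $\|w^{-1}G_tw^{-1}\|\le4$.

The mean $\bar G_t$ is diagonal in momentum. The resolvent identity gives

$$
\bar G_t=N_t^{-1}-tN_t^{-1}E[BG_tB]N_t^{-1}.
$$

For a unit vector $e$ of definite momentum, (10) and (18) imply

$$
E\|wBe\|^2\le\frac{8g^2}{\Omega}\sum_q\frac{w_q^2}{q^2}\le Cg^2\ell\le C .
$$

Thus $\|E[BG_tB]\|\le C$. We also have $\|N_t-G_*^{-1}\|\le C$ and $G_*\le Cw^2$. It follows that $\|\bar G_t(p)-G_*(p)\|\le C\min(w_p^2,w_p^4)$, and therefore

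$$
\|\bar G_t-G_*\|_w^2\le C\sum_p\min(p^{-2},p^{-6})\le C\Omega .
$$

For the variance, we apply the Poincaré inequality to each matrix element:

$$
E\|G_t-\bar G_t\|_w^2\le\sum_aE\|G_tB_aG_t\|_w^2=E\,\Phi\big(G_tw^{-1}G_t^\dagger,\;G_t^\dagger w^{-1}G_t\big).
$$

Write $G_t=wTw$ with $\|T\|\le4$. Hölder's inequality gives

$$
\|G_tw^{-1}G_t^\dagger\|_w=\|w^{1/2}TwT^\dagger w^{1/2}\|_2\le16\,\|w^{1/2}\|_8^2\|w\|_4=16\,({\rm tr}\,w^4)^{1/2},
$$

and the same bound holds for the other argument. By (16) and (18), the variance is at most $Cg^2\Omega\ell\le C\Omega$. This proves (23). Eqs. (19)–(22) now give the upper bound in (17).

*Step 4: the lower bound.* We have $\mathcal Z(K)\ge\mathcal Z(K')$. Jensen's inequality, in the Gaussian measure of covariance $G_0=N_0^{-1}$, yields

$$
\ln\mathcal Z(K')\ge-\tfrac12\ln\det N_0+\tfrac14\Phi(G_*,G_*)-\tfrac14\Phi(G_0-G_*,G_0-G_*).
$$

The last term is $O(g^2\Omega)$, by (16) and by (23) at $t=0$. Together with (19), this completes the proof of (17).

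Next we pass from the free energy to the field itself. Since $g\to0$ in the limit considered in (B), we may assume that $g$ is small. Put

$$
\delta=\sqrt g,\qquad \Sigma_>=\Sigma_1\mathbf 1_{|p|>\delta},\qquad \Sigma_<=\Sigma_1-\Sigma_>,\qquad K_1=K_0+\Sigma_> .
$$

Let $\gamma$ be the Gaussian measure of covariance $K_1^{-1}$. Then $d\nu\propto e^{-U}d\gamma$, with $U=V-\frac12\langle F,\Sigma_>F\rangle$. The function $\psi(t)=\ln E_\gamma e^{-tU}$ is convex.

For $1\le t\le1+\varepsilon$, where $\varepsilon=\delta^2/(2C_1)$, the operator $K_0-(t-1)\Sigma_>$ satisfies the hypotheses of (17). Taking $\tau\equiv t$ there, we find

$$
\psi(t)=-\tfrac12\ln\det(1+tK_1^{-1}\Sigma_<)+\tfrac t4\Phi_1(G_*,G_*)+O(g^2\Omega).
$$

Now $H(\nu|\gamma)=\psi'(1)-\psi(1)$, and convexity gives $\psi'(1)\le[\psi(1+\varepsilon)-\psi(1)]/\varepsilon$. The ultraviolet divergent term $\Phi_1(G_*,G_*)$ cancels in the difference, which leaves

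$$
H(\nu|\gamma)\le\tfrac12{\rm tr}(K_1^{-1}\Sigma_<)+\frac{Cg^2\Omega}\varepsilon\le C\Omega\Big(\delta^2+\frac{g^2}{\delta^2}\Big)\le Cg\Omega . \tag{24}
$$

Let $F_<$ be the part of $F$ with $|p|\le\delta$. Under $\gamma$ it is independent of the other modes. We apply Talagrand's inequality conditionally on $F_<$ and use the chain rule for relative entropy. This represents $\nu$ as

$$
F=F_<+X+X',\qquad E\langle X',K_1X'\rangle\le Cg\Omega,
$$

where $X$ is Gaussian with covariance $K_1^{-1}\mathbf 1_{|p|>\delta}$ and is *independent of* $F_<$. The field $X'$ contains only modes with $|p|>\delta$, on which $K_1\ge\frac12(p^2+1)$ by (14). A uniform random translation makes the whole representation stationary without affecting these properties.

Talagrand's inequality for the law of $F_<$ also gives

$$
E\langle F_<,K_0F_<\rangle\le C\Omega(\delta^4+g)\le Cg\Omega .
$$

Hence $E|\partial F_<(x)|^2\le Cg$. Setting $F_c=F_<(0)$ and $Y=X'+F_<-F_c$, we arrive at

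$$
F=X+F_c+Y,\qquad E\big(|Y(x)|^2+|\partial Y(x)|^2\big)\le Cg(1+x^2). \tag{25}
$$

Here $Y$ is a closed form and $F_c$ is a constant field independent of $X$. By (14), $X$ converges to the free field in (7). We still have to show that $\theta$ decouples and that $F_c$, which would be a Lorentz-breaking condensate, vanishes.

Both facts follow from one more application of (17). Let $\chi$ be even and supported in $|k|\le R$, with $0\le\chi\le1$ and $R\ge1$. From (13), $\Sigma_{\chi^2}\le Cg^2R^2$. Together with (14), this gives, for small $gR$,

$$
(K_0+\Sigma_1-\Sigma_{\chi^2})^{-1}\le(1+Cg^2R^2)G_* .
$$

Jensen's inequality, eq. (17) and the concavity of $\ln\det$ now imply

$$
\begin{aligned}
E_\nu V_{\chi^2}&\le\ln\frac{\mathcal Z(K_0,1-\chi^2)}{\mathcal Z(K_0,1)}\\
&\le\tfrac12{\rm tr}\big[(K_0+\Sigma_1-\Sigma_{\chi^2})^{-1}\Sigma_{\chi^2}\big]-\tfrac14\Phi_{\chi^2}(G_*,G_*)+Cg^2\Omega\\
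&\le\tfrac14(1+Cg^2R^2)\,\Phi_{\chi^2}(G_*,G_*)+Cg^2\Omega .
\end{aligned} \tag{26}
$$

It will matter that the last constant does not depend on $\chi$ or $R$.

Eq. (15) with $\mu=1$ shows that $\Phi_{\chi^2}(G_*,G_*)\le Cg^2R^2\Omega$. From (4) we have $1-k^2D(k)=g^2E_\nu|Q_k|^2/k^2$. Choosing $\chi=\mathbf 1_{|k|\le R}$, we therefore obtain

$$
\frac1\Omega\sum_{0<|k|\le R}\big[1-k^2D(k)\big]=\frac2\Omega E_\nu V_{\chi^2}\le Cg^2R^2 . \tag{27}
$$

For $R=1$ this is the upper bound in (8). If $\hat j$ is supported in $|k|\le R$, translation invariance and (27) give

$$
E_\nu\Big(g\int\varphi_jQ\Big)^2\le Cg^2R^2\sup|\hat j|^2\longrightarrow0 . \tag{28}
$$

Thus the last factor in (4) tends to 1, and $\theta$ decouples.

To exclude $F_c$, we show that it would add more to $E_\nu V_{\chi^2}$ than (26) allows. Take $\chi$ smooth, radial, not identically zero and vanishing near $k=0$. Let $\phi$ be the Schwartz function with $\hat\phi=\chi/|k|$, and write

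$$
[F,F']=\int_{\mathbb R^4}\phi\;F\cdot*F' .
$$

Translation invariance gives $E_\nu[F,F]^2=2E_\nu V_{\chi^2}/(g^2\Omega)$. By (10) and (14), both $E[X,X]^2$ and $\Phi_{\chi^2}(G_*,G_*)/(2g^2\Omega)$ tend to the convergent positive integral

$$
s_\chi=4\int\frac{d^4k\,d^4p}{(2\pi)^8}\,\frac{\chi^2(k)}{k^2}\,\frac{\sin^2(p,p+k)}{(p^2+1)\,((p+k)^2+1)} .
$$

Hence (26) implies

$$
\limsup E_\nu[F,F]^2\le s_\chi+C, \tag{29}
$$

with $C$ independent of $\chi$.

We now insert (25) into $[F,F]$. The term $[F_c,F_c]$ vanishes because $\int\phi=0$. The quantities $[Y,Y]$ and $\int\phi\,Y$ tend to zero in mean.

For $[X,Y]$, write $X=d(1-\triangle)a$, where $a$ is a stationary transverse Gaussian one-form. Its spectral density is at most $Cp^{-2}(p^2+1)^{-3}$, so that $E(|a|^2+|\partial a|^2)\le C$. Using $dY=0$ and integrating by parts twice, we get

$$
|[X,Y]|\le C\int(|\partial\phi|+|\partial^2\phi|)(|a|+|\partial a|)(|Y|+|\partial Y|).
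$$

By (25) this also tends to zero in mean. Therefore

$$
[F,F]=[X,X]+2F_c\cdot\zeta+(1+|F_c|)\,o(1),\qquad\zeta=\int\phi\,{*X},
$$

where $o(1)$ tends to zero in probability. The six components of $\zeta$ become independent Gaussians of variance

$$
\sigma_\chi^2=\frac12\int\frac{d^4k}{(2\pi)^4}\frac{\chi^2(k)}{k^2(k^2+1)} .
$$

Take any subsequence along which the modulus and the direction of $F_c$ converge in law, on the compact space $[0,\infty]\times S^5$, to $(r,n)$. For a given $\chi$, pass to a further subsequence along which $([X,X],\zeta)$ converges in law to $(Q_\infty,\zeta_\infty)$. This pair is independent of $(r,n)$.

Moreover $EQ_\infty^2=s_\chi$, since the fourth moment of a Gaussian quadratic form is controlled by the second. Also $EQ_\infty\zeta_\infty=0$, by the symmetry $X\to-X$.

Since $n\cdot\zeta_\infty\ne0$ almost surely, $[F,F]^2$ converges in law on $[0,\infty]$ to $(Q_\infty+2r\,n\cdot\zeta_\infty)^2$. Fatou's lemma gives

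$$
\liminf E_\nu[F,F]^2\ge s_\chi+4\sigma_\chi^2\,Er^2 . \tag{30}
$$

Comparison with (29) shows that $\sigma_\chi^2Er^2\le C$ for every $\chi$. But $\sigma_\chi^2$ grows logarithmically without bound as the region where $\chi=1$ is enlarged. Hence $r=0$, that is, $F_c\to0$ in probability.

Eqs. (4), (14), (25) and (28) now give (7). The lower bound in (8) follows from (30), with a fixed $\chi$ supported in $|k|\le1$. This completes the proof of (B).

We finally come to the effective potential, and restore the mass scale. Since $Q=\partial_\mu(A_\nu\tilde F_{\mu\nu})$, the interaction can be written in terms of $\partial_\mu\theta$. Replace this gradient by $v_\mu+\partial_\mu\theta$, with $\theta$ periodic, and integrate over all the fields. The ratio of the partition functions is

$$
\frac{\mathcal Z_v}{\mathcal Z_0}=e^{-\Omega v^2/2}\,E_\nu\exp\Big\{igv_\mu\int A_\nu\tilde F_{\mu\nu}\Big\}. \tag{31}
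$$

The potential is defined by $\mathcal V_{\rm eff}(v)-\mathcal V_{\rm eff}(0)=-\Omega^{-1}\ln|\mathcal Z_v/\mathcal Z_0|$. The expectation in (31) has modulus at most one, which proves (C).

This is the positivity argument of Vafa and Witten [11]. Their argument has been criticized because it probes the order parameter with an imaginary source [12]. That objection does not apply here: for a real source, (4) gives

$$
\big|\big\langle e^{\int j\cdot\partial\theta}\big\rangle\big|\le e^{\frac12\int j^2},
$$

which leaves no room for a term linear in $|j|$, and hence for a condensate.

It is instructive to locate the minimum of [1,3]. Take $Z=1$ and $\eta_\mu=2\kappa v_\mu/M$. At finite ghost mass the photon loop is convergent and positive:

$$
\begin{aligned}
\mathcal V_1&=\frac12\int\frac{d^4p}{(2\pi)^4}\ln\left[1+\frac{\eta^2p^2-(\eta\cdot p)^2}{p^4(1+p^2/M^2)^2}\right]\\
&=\frac{3M^2\eta^2}{128\pi^2}+\frac{5\eta^4}{512\pi^2}\ln\frac{\eta^2}{M^2}+O(\eta^4).
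\end{aligned} \tag{32}
$$

The logarithm agrees with that of [1,3].² However, its scale is the ghost mass rather than a free subtraction point. It is also accompanied by a positive quadratic term, which is lost when $M\to\infty$ is taken inside the $\zeta$-function. The Lorentz-breaking minimum arises from keeping the logarithm without that term.

Our conclusions are the following.

*i)* The logarithmic running of the coupling holds non-perturbatively, in the sense of (6)–(8), up to and including infinite bare coupling. The Landau pole is the boundary of the region where the functional integral exists.

*ii)* The model (1) is super-renormalizable to all orders, but it has no interacting continuum limit at finite ghost mass. At infinite bare coupling, the interaction measured by (8) vanishes precisely like $1/\ln(\Lambda/m)$.

*iii)* The gradient of the pseudoscalar does not condense at any coupling or cutoff, and the field strength does not condense in the continuum limit. In particular, the phase with a space-like Chern-Simons vector proposed in [1–3] is absent.

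*iv)* These results concern the Euclidean model with the gauge-invariant momentum cutoff used above. Statement (B) does not cover scaling limits in which the ghost mass is itself sent to infinity, and models with dynamical chiral fermions remain open.

---

¹ This corresponds to $\beta(\kappa)=\kappa^3/8\pi^2$, which is eight times the coefficient printed in [1,3]. A factor of four is due to the vertex used there, which is half of the one that follows from (1). Our value is derived in (13)–(14).

² In [1,3] the $\eta$-dependent term in the eigenvalues of $\mathcal K\mathcal K^\dagger$ has the opposite sign, which would make this non-negative operator negative at small momenta. The coefficient of the logarithm is insensitive to that sign.
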